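\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bM}{\bar{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Elliptic equations with gradient terms]{Optimal Structure Conditions for Fully Nonlinear Elliptic Equations with Gradient Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which gradient terms can be added to the Hessian in the $k$-Hessian equation if a subsolution is still to yield a smooth solution of the Dirichlet problem. The answer is a cone condition, which for $k<n$ is strictly weaker than the Ma--Trudinger--Wang condition. It is sufficient for a general class of concave operators, on any compact Riemannian manifold with boundary. The construction proving necessity also shows that, for $2\le k\le n-1$, the anisotropic $k$-curvature equation has {\em a priori} curvature estimates if and only if the Wulff shape is an ellipsoid.
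\end{abstract}

\maketitle

\section{Introduction}

Let $(\bM^n,g)$ be a compact connected Riemannian manifold with interior $M$ and nonempty smooth boundary. We study the Dirichlet problem
\begin{equation}\label{eq}
f\big(\lambda(\nabla^2u+\chi(x,\nabla u))\big)=\psi \;\text{ in } M,\qquad u=\varphi \;\text{ on }\partial M .
\end{equation}
Here $\chi(x,p)$ is a symmetric $(0,2)$ tensor depending smoothly on $(x,p)\in T\bM$, $\lambda$ denotes eigenvalues with respect to $g$, and $\psi=\psi(x)>0$ and $\varphi$ are smooth. We write $U=\nabla^2u+\chi(x,\nabla u)$.

Let $\Gamma_k=\{\lambda:\sigma_1(\lambda),\dots,\sigma_k(\lambda)>0\}$. The function $f$ is smooth and symmetric in an open convex symmetric cone $\Gamma$ with $\Gamma_n\subseteq\Gamma\subseteq\Gamma_1$, and satisfies the standard conditions of \cite{CNS3} in their homogeneous form:
\begin{enumerate}
\item[{\bf (a)}] $f_i=\partial f/\partial\lambda_i>0$ in $\Gamma$;
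\item[{\bf (b)}] $f$ is concave;
\item[{\bf (c)}] $f$ is homogeneous of degree one and extends continuously by zero to $\partial\Gamma$.
\end{enumerate}
We call $\Gamma$ a {\em G\aa rding cone} if it is the hyperbolicity cone of a symmetric polynomial which is hyperbolic with respect to ${\bf 1}=(1,\dots,1)$. This is the case for $\sigma_k^{1/k}$, for $(\sigma_k/\sigma_l)^{1/(k-l)}$, and for the geometric mean of the $k$-fold sums of the $\lambda_i$. A function $u$ is {\em admissible} if $\lambda(U)\in\Gamma$. A {\em subsolution} is an admissible $\ul u\in C^\infty(\bM)$ with $f(\lambda(\ul U))\ge\psi$ and $\ul u=\varphi$ on $\partial M$.

Suppose first that $\chi$ does not depend on $p$. Building on Caffarelli, Nirenberg and Spruck \cite{CNS3} and Trudinger \cite{T}, Guan \cite{G14,G} proved that a subsolution suffices for solvability, whatever the geometry of $M$ and $\partial M$; see Yuan \cite{Yu} for later developments. Our aim is to find the exact extent of this principle when the operator involves the gradient, as it does in most geometric problems.

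For the Monge--Amp\`ere operator the regularity theory is governed by the condition of Ma, Trudinger and Wang \cite{MTW,TW09},
\begin{equation}\label{mtw}
-D^2_{\xi\xi}\chi(x,p)\ge0\;\text{ on }\xi^\perp,\qquad D^2_{\xi\xi}\chi:=\tfrac{d^2}{dt^2}\big|_{t=0}\chi(x,p+t\xi).
\end{equation}
Loeper \cite{L} proved that it is necessary in optimal transport. For other operators, Guan and Jiao \cite{GJ} obtained second order estimates on manifolds when $\chi$ is concave in $p$, and Jiang and Trudinger \cite{JT} treated Euclidean domains under \eqref{mtw}. In the negative direction there are the Heinz--Lewy example \cite{S} and counterexamples for conformal equations in the negative cone \cite{STW,LN}. To our knowledge no necessary and sufficient condition was known when $1<k<n$.

The condition we find involves the cone
\[ \Gamma'=\{\mu\in\R^{n-1}:(\mu,R)\in\Gamma\text{ for some }R\}, \]
which in \cite{CNS3} constrains the curvatures of the boundary. For $\Gamma=\Gamma_k$ it is the cone $\Gamma_{k-1}$ of $\R^{n-1}$. We require
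\begin{equation}\label{C}
\lambda\big(-D^2_{\xi\xi}\chi(x,p)|_{\xi^\perp}\big)\in\ol{\Gamma'}\quad\text{for all $(x,p)$ and all $\xi\neq0$}.
\end{equation}
To bound $u$ and $\nabla u$, and for no other purpose, we also assume that, uniformly as $|p|\to\infty$,
\begin{equation}\label{gr}
\tr\chi\le C|p|,\qquad |\chi|+|p||D_p\chi|+|p|^{-1}|D_x\chi|=o(|p|^2).
\end{equation}
Here $D_x$ is the covariant derivative with $p$ kept parallel.

\begin{theorem}\label{thm1}
Let $f=\sigma_k^{1/k}$ with $2\le k\le n-1$, and let $\chi$ satisfy \eqref{gr}. The following are equivalent.
\begin{enumerate}
\item[{\bf (i)}] On every smooth domain $\Omega\subseteq M$, problem \eqref{eq} has an admissible solution in $C^\infty(\ol\Omega)$ whenever it has a subsolution.
\item[{\bf (ii)}] On every smooth domain $\Omega\subseteq M$, problem \eqref{eq} with $\psi\equiv1$ has an admissible solution in $C^2(\Omega)\cap C^0(\ol\Omega)$ whenever it has a subsolution.
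\item[{\bf (iii)}] Condition \eqref{C} holds with $\Gamma'=\Gamma_{k-1}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $k=n$, condition \eqref{C} is \eqref{mtw}. For $k=2$ it asks only that the {\em trace} of $D^2_{\xi\xi}\chi$ on $\xi^\perp$ be nonpositive. If $k<n$ and $A$ is a tensor with $\lambda(A)\in\Gamma_k$ having a negative eigenvalue, then $\chi=-\sqrt{1+|p|^2}\,A$ satisfies \eqref{C} and \eqref{gr} but not \eqref{mtw}.
\end{remark}

Sufficiency holds for general operators.

\begin{theorem}\label{thm2}
Assume {\bf (a)}--{\bf (c)}, and let $u\in C^\infty(\bM)$ be an admissible solution of \eqref{eq}. Below, $C$ depends only on $|u|_{C^1(\bM)}$ and the data.
\begin{enumerate}
\item[{\bf (i)}] If $\Gamma$ is a G\aa rding cone, \eqref{C} holds and there is a subsolution, then $\max_{\bM}|\nabla^2u|\le C$.
\item[{\bf (ii)}] If the eigenvalues in \eqref{C} lie in the open cone $\Gamma'$, then $|\nabla^2u|\le C$ on each compact subset of $M$, with $C$ depending on the subset but not on $\varphi$.
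\end{enumerate}
Under the hypotheses of {\bf (i)} and \eqref{gr}, problem \eqref{eq} has a unique admissible solution in $C^\infty(\bM)$.
\end{theorem}

The gradient can also enter through the metric with respect to which eigenvalues are taken. The basic family is
\begin{equation}\label{W}
\sigma_k\big(D^2W(Du)\,D^2u\big)=\psi\quad\text{in }\Omega\subset\R^n,
\end{equation}
where $W$ is smooth on a domain and $D^2W>0$. The choices $W=\frac12|p|^2$, $\sqrt{1+|p|^2}$ and $-\sqrt{1-|p|^2}$ give the Hessian equations and the curvature equations in Euclidean and Minkowski space. Up to affine changes these are the only candidates for a classical theory.

\begin{theorem}\label{thm3}
Let $2\le k\le n-1$, and suppose that the graph of the Legendre transform $W^*$ is not contained in a quadric. Then for every smooth $\psi(x,p)>0$ there are a smooth bounded domain $\Omega$ and smooth boundary values for which \eqref{W} has a subsolution, but no admissible solution in $C^2(\Omega)\cap C^0(\ol\Omega)$.
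\end{theorem}

This applies, away from $Du=0$, to the operators $\sigma_k(D(|Du|^{q-2}Du))$ of \cite{TW99} for every $q>1$ other than $2$.

The same phenomenon occurs for closed hypersurfaces. Let $\cW\subset\R^{n+1}$ be a smooth convex body with positively curved boundary (the Wulff shape) and support function $\gamma$. For a hypersurface with outer normal $\nu$, the anisotropic principal curvatures $\kappa^{\cW}$ are the eigenvalues of $d(D\gamma\circ\nu)$. If $\cW$ is a ball, Caffarelli, Nirenberg and Spruck \cite{CNS4} bounded the curvature of closed star-shaped solutions of $\sigma_k(\kappa^\cW)=\psi(X)$, $\kappa^\cW\in\Gamma_k$, in terms of their $C^1$ bounds and of $\psi$. An affine map extends this to ellipsoids. For general $\cW$, estimates are known for mean curvature problems and for convex hypersurfaces; see Xia \cite{X1,X2}. They fail in the remaining cases.

\begin{theorem}\label{thm4}
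Let $2\le k\le n-1$ and suppose that $\cW$ is not an ellipsoid. Then there are smooth closed star-shaped hypersurfaces $\Sigma_j$ with
\[ \kappa^\cW\in\Gamma_k,\qquad \sigma_k(\kappa^\cW)=\psi_j(X/|X|)\quad\text{on }\Sigma_j, \]
such that the radial functions of $\Sigma_j$ converge in $C^1$ and the $\psi_j$ converge in $C^\infty$, both to positive limits, while $\max_{\Sigma_j}|\kappa^\cW|\to\infty$.
\end{theorem}

\begin{remark}
We prove necessity only for $\sigma_k$, and Theorem \ref{thm2} does not cover the nonhomogeneous $f$ allowed in \cite{G}. Gradient dependence of the right hand side alone is a different problem, for which see \cite{GRW,Yan,Ya}; Theorem \ref{thm2} does not address it.
\end{remark}

Write $F(U)=f(\lambda(U))$, $F^{ij}=\partial F/\partial U_{ij}$ and $\cF=\sum F^{ii}$. The following inequality is what allows \eqref{mtw} to be relaxed to \eqref{C}.

\begin{lemma}\label{key}
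Let $\Gamma$ be a G\aa rding cone. If $e$ is a unit vector and $E$ is a symmetric matrix with $\lambda(E|_{e^\perp})\in\ol{\Gamma'}$, then at every admissible matrix
\[ F^{ij}E_{ij}\ge-C|E|\,\big(\cF\,F^{ij}e_ie_j\big)^{1/2},\qquad C=C(\Gamma). \]
\end{lemma}

Given this lemma, our estimates combine known devices: the exponential barrier of \cite{JT}, the treatment of third derivatives in \cite{CW}, the boundary barrier of \cite{G14}, and Trudinger's approach \cite{T} to the double normal derivative. For the counterexamples we pass to a partial Legendre transform, for which the equation stays uniformly elliptic while one eigenvalue of $D^2u$ becomes infinite. Transforms of this kind were used for the special Lagrangian equation in \cite{NV,WY}.

Sections \ref{s2}--\ref{s4} prove Theorem \ref{thm2} and Lemma \ref{key}. Section \ref{s5} constructs singular solutions and completes the proof of Theorem \ref{thm1}. Theorems \ref{thm3} and \ref{thm4} are proved in Section \ref{s6}.

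\section{Global estimates for second derivatives}\label{s2}

In this section and the next, constants may depend on $|u|_{C^1(\bM)}$. Recall from \cite{CNS3} that $F$ is concave, and that the matrices with eigenvalues in a convex symmetric cone form a convex cone. By {\bf (b)} and {\bf (c)},
\begin{equation}\label{hom}
F^{ij}U_{ij}=\psi,\qquad F^{ij}V_{ij}\ge F(V)\ge0\;\text{ if }\lambda(V)\in\ol\Gamma,\qquad \cF\ge f({\bf 1})>0 .
\end{equation}
The linearized operator is $\cL=F^{ij}\nabla_{ij}+F^{ij}\chi_{ij,p_l}\nabla_l$. Differentiating \eqref{eq} gives, for the tensor $\nabla u$,
\begin{equation}\label{d1}
(\cL\nabla u)_k=\nabla_k\psi-F^{ij}\chi_{ij,x_k}+O(|\nabla u|\cF).
\end{equation}
Setting $Q=\sum f_i\lambda_i^2$, we obtain
\begin{equation}\label{Lg}
\tfrac12\cL|\nabla u|^2\ge\tfrac12Q-C\cF .
\end{equation}

The subsolution can be made strict. Solve the linearized equation at $\ul u$ with right hand side $1$ and zero boundary values, and add a small multiple of the solution to $\ul u$. This increases $F(\ul U)$ at every point, so we may assume
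\begin{equation}\label{strict}
\lambda(\ul U-\theta g)\in\Gamma,\qquad F(\ul U-\theta g)\ge\psi\quad\text{for some }\theta>0 .
\end{equation}
At an interior maximum of $\ul u-u$ we would have $\ul U\le U$, which is impossible. Hence $u\ge\ul u$.

\begin{lemma}\label{bar}
Under the hypotheses of Theorem \ref{thm2}{\bf (i)} there are $K,c>0$ such that $v=e^{K(\ul u-u)}$ satisfies $\cL v\ge c\cF$.
\end{lemma}

\begin{proof}
Write $\nabla(\ul u-u)=\zeta=|\zeta|e$ with $|e|=1$. Taylor's formula gives
\[ \cL(\ul u-u)=F^{ij}(\ul U_{ij}-U_{ij})+|\zeta|^2F^{ij}E_{ij}, \]
where $E=-\int_0^1(1-s)D^2_{ee}\chi(x,\nabla u+s\zeta)\,ds$. The first term is at least $\theta\cF$ by \eqref{hom} and \eqref{strict}. By \eqref{C}, Lemma \ref{key} applies to $E$, so the second term is at least $-\frac\theta2\cF-KF^{ij}\zeta_i\zeta_j$ for large $K$. Thus $\cL v\ge\frac\theta2Kv\,\cF$.
\end{proof}

Let $\eta$ be a function to be chosen, and suppose that $U(\xi,\xi)e^\eta$, $|\xi|=1$, has an interior maximum. Work at that point, in an orthonormal frame with $e_1=\xi$ which diagonalizes $U$ there and is parallel along radial geodesics. We may assume $\lambda_1=U_{11}\ge1$. Then $|\lambda_i|\le n\lambda_1$ and $\nabla_{ij}u=\lambda_i\delta_{ij}+O(1)$. For all $i,j$ (no sum in $i,j$),
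\[ \nabla_{ii}U_{jj}=\nabla_{ii}\nabla_{jj}u+\chi_{jj,p_l}\nabla_{ii}\nabla_lu+\chi_{jj,p_ip_i}\lambda_i^2+O(\lambda_1). \]
Commuting derivatives, we have
\[ \nabla_{ii}\nabla_{11}u-\nabla_{11}\nabla_{ii}u=O(\lambda_1),\qquad \nabla_{11}\nabla_lu=\nabla_lU_{11}+O(\lambda_1). \]
Also $\sum f_i\nabla_{ii}\nabla_lu=O(\lambda_1\cF)$ by \eqref{d1}. The twice differentiated equation therefore gives
\[ \cL U_{11}\ge\lambda_1P-\lambda_1^2F^{ij}D^2_{e_1e_1}\chi_{ij}-CQ-C\lambda_1\cF, \]
where $P=-\lambda_1^{-1}F^{ij,kl}\nabla_1U_{ij}\nabla_1U_{kl}\ge0$. At the maximum $\nabla_iU_{11}=-\lambda_1\nabla_i\eta$ and $\cL(\log U_{11}+\eta)\le0$, so
\begin{equation}\label{main}
0\ge P-\sum f_i(\nabla_i\eta)^2-\lambda_1F^{ij}D^2_{e_1e_1}\chi_{ij}-\frac{C}{\lambda_1}Q-C\cF+\cL\eta .
\end{equation}

Under the hypotheses of Theorem \ref{thm2}{\bf (i)}, take $\eta=\frac\epsilon2|\nabla u|^2+Nv$ with $\epsilon\le1\le N$. By \eqref{C} and Lemma \ref{key},
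\[ -\lambda_1F^{ij}D^2_{e_1e_1}\chi_{ij}\ge-C\lambda_1(f_1\cF)^{1/2}\ge-\frac\epsilon4Q-\frac C\epsilon\cF . \]
Let $J=\{i:f_i>4f_1,\ \lambda_i>-\lambda_1/4\}$. The standard formula for $F^{ij,kl}$, concavity, and the relation $\nabla_1U_{1i}=\nabla_iU_{11}+O(\lambda_1)$ give
\[ P\ge\frac2{\lambda_1}\sum_{i\in J}\frac{f_i-f_1}{\lambda_1-\lambda_i}(\nabla_1U_{1i})^2\ge\frac65\sum_{i\in J}f_i\frac{(\nabla_1U_{1i})^2}{\lambda_1^2}\ge\sum_{i\in J}f_i(\nabla_i\eta)^2-C\cF . \]
For $i\notin J$ we have $f_i\le16Q/\lambda_1^2$, and $|\nabla_i\eta|\le C\epsilon|\lambda_i|+CN$. Combining these facts with \eqref{Lg}, \eqref{main} and Lemma \ref{bar},
\[ 0\ge\Big(\frac\epsilon4-C\epsilon^2-\frac C{\lambda_1}-\frac{CN^2}{\lambda_1^2}\Big)Q+\Big(cN-\frac C\epsilon\Big)\cF . \]
Fix $\epsilon$ small and then $N$ large. It follows that $\lambda_1\le C$, and hence
\begin{equation}\label{glob}
\max_{\bM}|\nabla^2u|\le C\big(1+\max_{\partial M}|\nabla^2u|\big).
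\end{equation}

For Theorem \ref{thm2}{\bf (ii)}, take $\eta=\frac\epsilon2|\nabla u|^2+2\log\phi$, where $\phi$ is a cutoff function. By compactness, $-D^2_{e_1e_1}\chi-cg+Ce_1\otimes e_1$ has eigenvalues in $\Gamma$ for uniform $c,C>0$. So $-F^{ij}D^2_{e_1e_1}\chi_{ij}\ge c\cF-Cf_1$ by \eqref{hom}. Since $f_1\lambda_1\le Q/\lambda_1$, inequality \eqref{main} becomes
\[ 0\ge\big(c\lambda_1-C\phi^{-2}\big)\cF+\Big(\frac\epsilon2-C\epsilon^2-\frac C{\lambda_1}\Big)Q . \]
For small $\epsilon$ this gives $\phi^2\lambda_1\le C$, which proves {\bf (ii)}.

\section{Second order boundary estimates}\label{s3}

We keep the hypotheses of Theorem \ref{thm2}{\bf (i)}. Near $x_0\in\partial M$ choose an orthonormal frame in which $e_n$ is the inner normal along $\partial M$. Greek indices are less than $n$. Let $w_a=e_a(u-\ul u)$ for $a\le n$, and $\Lambda=\sum f_i|\lambda_i|$. By \eqref{d1},
\begin{equation}\label{Lw}
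|\cL w_a|\le C(\cF+\Lambda).
\end{equation}
On $\partial M$ we have $w_\alpha=0$, $w_n\ge0$ and $U_{\alpha\beta}=B_{\alpha\beta}(x,w_n)$, where
\begin{equation}\label{B}
B_{\alpha\beta}(x,s)=\nabla_{\alpha\beta}\ul u-s\langle\nabla_\alpha e_\beta,e_n\rangle+\chi_{\alpha\beta}(x,\nabla\ul u+se_n).
\end{equation}
In particular the $U_{\alpha\beta}$ are bounded there. Let $\rho$ be the distance to $x_0$ in a fixed chart.

\begin{lemma}\label{bl}
Suppose that $h\le C$ and $\cL h\ge-C(\cF+\Lambda)$ in $\{\rho\le\delta\}$, that $h\le0$ on $\partial M\cap\{\rho\le\delta\}$, and that $h(x_0)=0$. Then $\nabla_nh(x_0)\le C'$.
\end{lemma}

\begin{proof}
At a given point let $b_i$ be orthonormal eigenvectors of $U$, and let $r$ be an index maximizing $|\langle b_i,e_n\rangle|$. Then
\[ \sum_\alpha F^{ij}U_{i\alpha}U_{j\alpha}=\sum_if_i\lambda_i^2\big(1-\langle b_i,e_n\rangle^2\big)\ge\frac12\sum_{i\ne r}f_i\lambda_i^2 . \]
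By \eqref{hom}, $\Lambda\le\psi+2\sum_{i\ne r}f_i|\lambda_i|$. Together with \eqref{Lw} and the Schwarz inequality, this yields $\cL(h+\sum w_\alpha^2)\ge-C\cF$. Put
\[ H=h+\sum w_\alpha^2-A_1\rho^2+A_2(v-1), \]
and recall that $v\le1$, with equality on $\partial M$. For large $A_1$ we have $H\le0$ on the boundary of $\{\rho<\delta\}$. For $A_2\gg A_1$, Lemma \ref{bar} gives $\cL H>0$. Hence $H\le0=H(x_0)$, and $\nabla_nH(x_0)\le0$.
\end{proof}

Taking $h=\pm w_\alpha$ bounds the mixed derivatives $U_{\alpha n}$. Since $\tr U>0$, it remains to bound $U_{nn}$ from above.

For a matrix $V$ let $V'=(V_{\alpha\beta})$. Consider the open convex cone
\[ \cK=\{(B,\tau):(\lambda(B),R)\in\Gamma\text{ and }f(\lambda(B),R)>\tau\text{ for some }R\}. \]
It contains $(B,0)$ whenever $\lambda(B)\in\Gamma'$. Averaging an admissible $V$ with its reflection in $e_n^\perp$ removes the mixed entries and does not decrease $F$. Therefore $(V',F(V))\in\cK$, and
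\[ m(x):=\sup\{t:(U'(x)-tI,\psi(x))\in\cK\}>0\quad\text{on }\partial M . \]

We claim that $m\ge c_0$ for a uniform $c_0>0$. This implies the desired bound. Indeed, suppose that $U_{nn}\to\infty$, $U'\to B$ and $\psi\to\tau$ along a sequence of solutions and boundary points. Then $(B-\frac{c_0}2I,\tau)\in\cK$, so $V=\operatorname{diag}(B-\frac{c_0}2I,R)$ is admissible with $F(V)>\tau$ for some $R$. As the mixed entries are bounded, eventually $U\ge V$. This contradicts $F(U)\to\tau$.

If $\Gamma'=\R^{n-1}$, then $(0,\dots,0,1)\in\Gamma$ and $\cK$ is the whole space by homogeneity, so the claim is trivial. Otherwise $m$ is finite and continuous. Let its minimum $m_0$ be attained at $x_0$; we may assume $m_0<\theta/2$. Choose a linear function
\[ \ell(B,\tau)=a^{\alpha\beta}B_{\alpha\beta}-b\tau \]
which is positive on $\cK$, vanishes at $(U'(x_0)-m_0I,\psi(x_0))$, and satisfies $\ell(I,0)=1$. Then $a^{\alpha\beta}B_{\alpha\beta}\ge0$ whenever $\lambda(B)\in\ol{\Gamma'}$. In particular $0\le a\le I$. Also $0\le b\le1/f({\bf 1})$.

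Set $h(x,s)=\ell(B(x,s),\psi(x))$ and $s_0=w_n(x_0)$. By \eqref{B} and \eqref{C}, $h$ is {\em concave in $s$}. By \eqref{strict},
\[ h(x_0,0)\ge\theta,\qquad h(x_0,s_0)=m_0<\theta/2 . \]
Hence $s_0>0$, and $h_s(x,s_0)\le-c$ for $x$ within a uniform distance of $x_0$. For such $x\in\partial M$,
\[ m_0\le m(x)\le h(x,w_n)\le h(x,s_0)+h_s(x,s_0)(w_n-s_0). \]
Thus
\[ w_n\le q(x):=s_0-\frac{h(x,s_0)-m_0}{h_s(x,s_0)}, \]
with equality at $x_0$. Extend $q$ smoothly and apply Lemma \ref{bl} to $w_n-q$. We obtain $U_{nn}(x_0)\le C$, so $\lambda(U(x_0))$ lies in a fixed compact subset of $\Gamma$. By {\bf (a)}, for a uniform $c>0$,
\[ F(U+e_n\otimes e_n-cg)>\psi\quad\text{at }x_0 . \]
So $m_0\ge c$, which proves the claim. With \eqref{glob}, this proves Theorem \ref{thm2}{\bf (i)}.

\section{Gradient estimates, existence, and proof of Lemma \ref{key}}\label{s4}

Assume \eqref{gr}. Admissibility gives $\Delta u\ge-C(1+|\nabla u|)$. Let $b$ be a smooth function on $\bM$ without critical points, and let $d$ be the distance to $\partial M$. For large $K$ and $A$, the function $-Ae^{Kb}$ is a strict supersolution of this inequality in $M$, and so is $\ul u+A(1-e^{-Kd})$ in a collar. With $u\ge\ul u$, these barriers bound $|u|$ in $M$ and $|\nabla u|$ on $\partial M$.

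Let $\phi(u)=-\log(1+\max u-u)$, so that $\phi''=\phi'^2$ and $c\le\phi'\le1$. Suppose that $\log|\nabla u|^2+\phi(u)$ has an interior maximum, at which $p=\nabla u$ is large. By \eqref{hom}, \eqref{d1} and \eqref{gr},
\[ \cL u=o(|p|^2)\cF,\qquad \cL|\nabla u|^2\ge Q-o(|p|^4)\cF . \]
The second order condition at the maximum then gives $Q\le o(|p|^4)\cF$. The first order condition says that $p$ is an eigenvector of $\nabla^2u$ with eigenvalue $-\frac12\phi'|p|^2$. So the least eigenvalue of $U$ satisfies $\lambda_n\le-c|p|^2$. Since $f_n\ge\cF/n$, we get $Q\ge c|p|^4\cF$. Hence $|p|\le C$.

For existence, start from the given subsolution $\ul u$ and deform the right hand side linearly from $F(\ul U)$ to $\psi$. The strict subsolution of Section \ref{s2} serves along the whole path. The operator $\cL$ has no zeroth order term, which gives openness. The $C^2$ bound, the Evans--Krylov theorem and Schauder theory \cite{GT} give closedness.

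Uniqueness follows from a comparison principle, which applies equally to the equations of Section \ref{s5}. Let $u_1,u_2$ be admissible $C^2$ solutions. At an interior maximum of $u_1-u_2$ the gradients agree and the Hessians are ordered, so the Hessians agree by strict ellipticity. Near that point $u_1-u_2$ solves a uniformly elliptic linear equation without zeroth order term, so it is constant there by the strong maximum principle. Thus $\max|u_1-u_2|$ is attained on the boundary. This completes the proof of Theorem \ref{thm2}, given Lemma \ref{key}.

\begin{proof}[Proof of Lemma \ref{key}]
We may assume that $E$ has operator norm at most $1$, that $e=e_1$, and that $E|_{e^\perp}$ is diagonal. Let $a\in\R^n$ be the diagonal of $E$, and let $\Pi$ be the polynomial defining $\Gamma$, with $\Pi({\bf 1})=1$. By the solution of the Lax conjecture \cite{HV,LPR}, a homogeneous polynomial in $(x,y,z)$ which is hyperbolic with respect to $(1,0,0)$ and equals $1$ there has the form $\det(xI+yA_1+zA_2)$, with $A_1,A_2$ real symmetric. Apply this to $\Pi(x{\bf 1}+ye_1+za)$. Then
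\[ x{\bf 1}+ye_1+za\in\Gamma\iff xI+yA_1+zA_2>0 . \]

Since $\Gamma_n\subseteq\Gamma$, we have $A_1\ge0$ and $\|A_2\|\le1$. The eigenvalues of $A_1$ depend only on $\Pi$; let $\beta$ be the least positive one. For every $\epsilon>0$, the hypothesis gives $a+\epsilon{\bf 1}+Re_1\in\Gamma$ for large $R$. Hence $A_2\ge0$ on $\ker A_1$. Write $X=X_0+X_1$ with $X_0\in\ker A_1$ and $X_1\perp\ker A_1$. For $t\ge2/\beta$,
\[ \langle(A_2+tA_1)X,X\rangle\ge-2|X_0||X_1|+(\beta t-1)|X_1|^2\ge-\frac2{\beta t}|X|^2 . \]
So $a+te_1+\frac2{\beta t}{\bf 1}\in\ol\Gamma$. For $0<t<2/\beta$ this is obvious. The off-diagonal part of $E$ is at least $-te\otimes e-t^{-1}I$. Therefore $E+2te\otimes e+Ct^{-1}I$ has eigenvalues in $\ol\Gamma$ for all $t>0$. By \eqref{hom},
\[ F^{ij}E_{ij}\ge-2tF^{ij}e_ie_j-Ct^{-1}\cF, \]
and we optimize in $t$.
\end{proof}

\section{Singular solutions}\label{s5}

Let $2\le k\le n-1$. We consider in $\R^n$ the equation
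\begin{equation}\label{gen}
\sigma_k(G^{-1}U)=\psi,\qquad U=D^2u+\chi .
\end{equation}
Here the symmetric matrices $G>0$ and $\chi$, and the function $\psi>0$, depend smoothly on $(x,Du)$ near $(x_0,p_0)$. Admissibility means $\lambda(G^{-1}U)\in\Gamma_k$. Fix a covector $\xi\ne0$. After an affine change of variables and subtraction of a linear function, we have $x_0=p_0=0$, $G(0,0)=I$ and $\xi=dx_n$. A prime denotes restriction to $\{x_n=0\}$.

Call a symmetric $(n-1)\times(n-1)$ matrix $V_0$ {\em regular} if its eigenvalues $\mu$ lie on $\partial\Gamma_{k-1}$ and its rank is at least $k-1$. In that case
\begin{equation}\label{reg}
T:=D\sigma_{k-1}(V_0)>0,\qquad\sigma_j(V_0)>0\;\;(j\le k-2),\qquad\sigma_k(V_0)\le0 .
\end{equation}
To see this, note that $T\ge0$, with eigenvalues $\sigma_{k-2}(\mu|i)$. If one of them vanished, so would $\sigma_{k-1}(\mu|i)$. By Rolle's theorem $(\mu|i)$ would then have at most $k-3$ nonzero entries, contrary to the rank assumption. The other statements follow from $\tr T>0$ and the Newton--Maclaurin inequalities.

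For regular $V_0$ and symmetric $Z$ define
\[ S(t)=\sigma_{k-1}\Big(G'(0,t\xi)^{-1}\big(V_0+tZ+\tfrac{t^2}2D^2_{\xi\xi}\chi'(0,0)\big)\Big). \]
Thus $S(0)=0$. Dots will denote derivatives in $t$.

\begin{proposition}\label{sing}
Suppose that $\dot S(0)=0$ and $\ddot S(0)>0$ for some $V_0,Z$. Then every neighborhood of $x_0$ contains a smooth domain $\Omega$ with the following properties.
\begin{enumerate}
\item[{\bf (i)}] There are admissible solutions $u_\delta\in C^\infty(\ol\Omega)$ of \eqref{gen} which converge to a function $u_*$ in $C^1(\ol\Omega)$, and smoothly away from one point $x_*\in\Omega$. Moreover $|D^2u_*|\to\infty$ at $x_*$.
\item[{\bf (ii)}] The Dirichlet problem with boundary values $u_*|_{\partial\Omega}$ has a subsolution, but no admissible solution in $C^2(\Omega)\cap C^0(\ol\Omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\em Step 1: the transformed equation.} Write $x=(y,x_n)$ and $z=(y,t)$. A function $v(z)$ with $w:=v_{tt}>0$ determines a function $u$ by
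\[ x=Y(z):=(y,v_t),\qquad u=tv_t-v . \]
One computes
\begin{equation}\label{leg}
Du=(-v_y,t),\qquad U=V+w^{-1}\zeta\otimes\zeta,
\end{equation}
where $\zeta=dx_n-v_{ty}\,dy$ and $V=\chi-v_{y_\alpha y_\beta}dy_\alpha dy_\beta$. Let the subscript $\zeta$ denote restriction to $\ker\zeta$. Then
\begin{equation}\label{rk1}
\sigma_j(G^{-1}U)=w^{-1}|\zeta|_G^2\,\sigma_{j-1}(G_\zeta^{-1}V_\zeta)+\sigma_j(G^{-1}V).
\end{equation}
So \eqref{gen} is equivalent to
\[ \cE[v]:=|\zeta|_G^2\,\sigma_{k-1}(G_\zeta^{-1}V_\zeta)+w\big(\sigma_k(G^{-1}V)-\psi\big)=0 . \]
The operator $\cE$ is smooth across $w=0$.

Take as base point the $2$-jet at $z=0$ with $Dv=0$, $v_{tt}=v_{ty}=0$ and $V'=V_0$. There $\cE=0$. With $b=(\chi_{\alpha n}(0,0))$, we have at this jet
\[ \sigma_k(V)=\sigma_k(V_0)-T(b,b)\le0,\qquad \frac{\partial\cE}{\partial\zeta_\alpha}=-2(Tb)_\alpha . \]
The principal symbol of $\cE$ at the covector $(\eta,\tau)$ is therefore
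\[ -T(\eta-\tau b,\eta-\tau b)-\big(\psi-\sigma_k(V_0)\big)\tau^2 . \]
It is negative definite by \eqref{reg}. So $\cE$ is uniformly elliptic near the base jet.

{\em Step 2: an approximate solution.} Put $B_0=V_0-\chi'(0,0)$ and $B_1=Z-D_\xi\chi'(0,0)$, and let
\[ v^0=-\tfrac12(B_0+tB_1)(y,y)+c\big(\tfrac12t^2|y|^2+\tfrac1{12}t^4\big)+a_3(y)+t\,b_3(y)+a_4(y). \]
Here $a_3,b_3,a_4$ are homogeneous polynomials of the indicated degrees. Note that $v^0_{tt}=c|z|^2$. On the axis $y=0$ we have
\[ v^0_y=v^0_{ty}=0,\qquad v^0_t=O(t^3),\qquad -v^0_{yy}=B_0+tB_1-ct^2I . \]
Hence, with $\psi$ and $V$ evaluated at the base jet,
\[ \cE[v^0](0,t)=\Big(\tfrac12\ddot S(0)-c\big(\tr T+\psi-\sigma_k(V)\big)\Big)t^2+O(t^3). \]
Since $\ddot S(0)>0$, the coefficient of $t^2$ vanishes for a {\em positive} $c$, which we fix.

The operator $T^{\alpha\beta}\partial_{\alpha\beta}$ maps the homogeneous polynomials of degree $j+2$ in $y$ onto those of degree $j$. So we can choose first $a_3$ to cancel the terms $y_\alpha$ in the Taylor series of $\cE[v^0]$, then $b_3$ to cancel the terms $ty_\alpha$, and then $a_4$ to cancel the terms $y_\alpha y_\beta$. No choice affects the terms already cancelled. Thus $\cE[v^0]=O(|z|^3)$.

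{\em Step 3: exact solutions.} Choose $\kappa$ so that $q=\frac12(t^2-\kappa|y|^2)$ is annihilated by the principal part of $\cE$ at the base jet. For small $r$ and $|\delta|\le r^{5/2}$, look for a solution in the ball $\{|z|\le r\}$ of the form
\[ v=v^0+\delta q+r^2h(z/r),\qquad h=0\text{ on the unit sphere}. \]
In the variable $z/r$, the error at $h=0$ is $O(r^3)$ in $C^{2,1/2}$. The linearization in $h$ tends to an elliptic operator with constant coefficients as $r\to0$. The implicit function theorem gives a smooth solution, depending continuously on $\delta$, with $\|h\|_{C^{4,1/2}}\le Cr^3$. Consequently
\[ w=\delta+c|z|^2+O(r^3),\qquad D^2w=2cI+O(r). \]

Fix $r$ small. Then $w$ is strictly convex, and $w>0$ for $|z|\ge r/2$. Its minimum is negative for $\delta=-r^{5/2}$ and positive for $\delta=r^{5/2}$. Let $\delta_0$ be the largest value of $\delta$ at which the minimum is zero. For $\delta=\delta_0$ the function $w$ has exactly one zero $z_*$.

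For $\delta\ge\delta_0$ the map $Y=Y_\delta$ is injective, since $v_t$ is strictly increasing in $t$. It is a local diffeomorphism wherever $w>0$. Let
\[ \Omega=Y_{\delta_0}(\{|z|<3r/4\}),\qquad x_*=Y_{\delta_0}(z_*). \]
As $\delta\downarrow\delta_0$, the inverses $Y_\delta^{-1}$ are defined on $\ol\Omega$. They converge uniformly, and smoothly away from $x_*$. The corresponding functions $u_\delta$ solve \eqref{gen}. They are admissible: since $0<w\le Cr^2$, \eqref{reg} and \eqref{rk1} give $\sigma_j(G^{-1}U)>0$ for $j<k$. Now {\bf (i)} follows from \eqref{leg}.

{\em Step 4: the Dirichlet problem.} Let $u$ be an admissible solution in $C^2(\Omega)\cap C^0(\ol\Omega)$ with $u=u_*$ on $\partial\Omega$. By the comparison principle of Section \ref{s4},
\[ \max_{\ol\Omega}|u-u_\delta|=\max_{\partial\Omega}|u_*-u_\delta|\to0 . \]
So $u=u_*$, which is not $C^2$. This is a contradiction.

It remains to construct a subsolution. Let $d$ be the distance to $\partial\Omega$, and fix a thin collar $\{d\le d_0\}$ not containing $x_*$. There the operator $\mathcal P[u]=\sigma_k(G^{-1}U)-\psi$ is smooth and uniformly elliptic near the jets of the $u_\delta$, uniformly in $\delta$. Define $\Phi$ by $\Phi(0)=0$ and
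\[ \Phi'(s)=e^{Ks-1/(s+d_0)}\;\text{ for }s>-d_0,\qquad\Phi'(s)=0\;\text{ for }s\le-d_0 . \]
Then $\Phi''\ge K\Phi'\ge0$. For $K$ large and then $\epsilon$ small, independently of $\delta$,
\[ \mathcal P[u_\delta+\epsilon\Phi(-d)]\ge\epsilon(c'\Phi''-C\Phi')-C\epsilon^2(\Phi'')^2\ge\tfrac12c'\epsilon\Phi'' . \]
The right side has a positive lower bound on $\{d\le d_0/2\}$. Let $\phi$ be a cutoff function supported in that set and equal to $1$ on $\partial\Omega$. For $\delta$ close to $\delta_0$, the function
\[ \ul u=u_\delta+\epsilon\Phi(-d)+\phi\,(u_*-u_\delta) \]
is a subsolution.
\end{proof}

\begin{lemma}\label{alg}
The hypothesis of Proposition \ref{sing} holds in each of the following cases.
\begin{enumerate}
\item[{\bf (i)}] $G$ is independent of $p$, and the eigenvalues of $E=-D^2_{\xi\xi}\chi'(0,0)$ do not lie in $\ol\Gamma_{k-1}$.
\item[{\bf (ii)}] $H=D_\xi G'(0,0)$ is not a multiple of the identity.
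\end{enumerate}
\end{lemma}

\begin{proof}
{\bf (i)} The matrices of rank at most $k-2\le n-3$ have codimension at least three. So the segment to $E$ from a generic matrix $V_1$ with $\lambda(V_1)\in\Gamma_{k-1}$ leaves the cone at a regular matrix $V_0$. Since $\tr(TV_0)=0$ and $\tr(TV_1)>0$, we have $\tr(TE)<0$. With $Z=0$ this gives $\dot S(0)=0$ and $\ddot S(0)=-\tr(TE)>0$.

{\bf (ii)} Choose a unit vector $e\in\R^{n-1}$ with $(n-1)H(e,e)\ne\tr H$. The matrix
\[ V_0=I-\tfrac{n-1}{k-1}\,e\otimes e \]
is regular. As $\tr(TV_0)=0$, the matrix $V_0T$ is a positive multiple of $I-(n-1)e\otimes e$. Hence $\tr(THV_0)\ne0$. Choose $Z_0$ with $\tr(TZ_0)=\tr(THV_0)$. The corresponding function $S_0$ satisfies $\dot S_0(0)=0$. For $Z=Z_0+sV_0$, homogeneity of $\sigma_{k-1}$ gives
\[ S(t)=(1+st)^{k-1}\big(S_0(t)-st^2\tr(TZ_0)\big)+O(t^3). \]
So $\dot S(0)=0$ and $\ddot S(0)=\ddot S_0(0)-2s\tr(TZ_0)$, which is positive for a suitable $s$.
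\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Theorem \ref{thm2} shows that {\bf (iii)} implies {\bf (i)}, and {\bf (i)} clearly implies {\bf (ii)}. If {\bf (iii)} fails, then it fails at an interior point. In local coordinates, \eqref{eq} has the form \eqref{gen} with $G=g$. The Christoffel terms are linear in $p$, so they do not affect $D^2_{\xi\xi}\chi$. By Lemma \ref{alg}{\bf (i)} and Proposition \ref{sing}, statement {\bf (ii)} fails.
\end{proof}

\section{Anisotropic curvature equations}\label{s6}

\begin{proof}[Proof of Theorem \ref{thm3}]
Equation \eqref{W} is \eqref{gen} with $\chi=0$ and $G(p)=D^2W^*(DW(p))$. For a covector $\xi$ let $X=G^{-1}\xi$. Then $\ker\xi$ is the $G$-orthogonal complement of $X$, and
\[ D_\xi G=D^3W^*(X,\cdot,\cdot). \]
Suppose that Lemma \ref{alg}{\bf (ii)} applies at no $(p,\xi)$. Then for every $X$ the form $D^3W^*(X,\cdot,\cdot)$ is a multiple of $G$ on $X^\perp$. The same holds for the trace-free part $A$ of $D^3W^*$ with respect to $G$.

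The function $h(X)=A(X,X,X)$ is a spherical harmonic of degree three on the unit sphere of $G$. Its second derivative at $X$ along a unit tangent vector $X'$ is $6A(X,X',X')-3h(X)$. So its spherical Hessian is a multiple $\phi$ of the metric. Taking the divergence gives $(n-2)\nabla(\phi+h)=0$. Since $n\ge3$, the function $\Delta h+(n-1)h$ is constant, which forces $h=0$.

Up to a factor, $A$ is the Pick form of the graph of $W^*$. By the Maschke--Pick--Berwald theorem \cite{NS}, a connected nondegenerate hypersurface with vanishing Pick form lies in a quadric. This contradicts the hypothesis. So Lemma \ref{alg}{\bf (ii)} applies at some $(p,\xi)$, and Proposition \ref{sing} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
The Pick form of $\partial\cW$ is nonzero at some point. Rotate so that the outer normal there is $-e_{n+1}$, and let $W(p)=\gamma(p,-1)$. The lower part of $\partial\cW$ is the graph of $W^*$. Along the graph of a function $u$ we have $D\gamma(\nu)=(DW,W^*(DW))(Du)$. So $\kappa^\cW$ consists of the eigenvalues of $D^2W(Du)D^2u$. As in the preceding proof, Proposition \ref{sing} gives solutions $u_\delta\to u_*$ of \eqref{W} with $\psi=1$. Translate so that $x_*=0$.

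We need two further properties of these solutions. First, $D^2u_\delta\ge-C_0I$ by \eqref{leg}. Second, if $\tau=|p-Du_\delta(x)|$ is small, then
\begin{equation}\label{pert}
D^2W(p)\big(D^2u_\delta(x)+C_1\tau I\big)\text{ has eigenvalues in }\Gamma_k\text{ and }\sigma_k\ge1 .
\end{equation}
The constants are independent of $x$ and $\delta$. Indeed, $\cE=w(\sigma_k-1)$ is a smooth function of $(p,V,\zeta,w)$, and near the base jet its derivative in the direction $V=I$ is close to $\tr T>0$. The lower $\sigma_j$ stay positive by \eqref{rk1}.

Let $K=C_0+1$. The function $u_*+\frac K2|x|^2$ is uniformly convex, of class $C^1$, and smooth away from $0$. Intersect its epigraph with a small ball centered on the graph above $0$, and round off the edge by a regularized maximum. We obtain a closed convex hypersurface $\Sigma_*$ which contains this graph over some ball $B_R$. It is smooth and positively curved except at the point above $0$.

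Let $\beta$ be smooth and nondecreasing, with $\beta=0$ on $[0,1]$ and $\beta=1$ on $[2,\infty)$. For $0<\rho<R/4$ define $\Phi$ by
\[ \Phi'(s)=Ks\,\beta(s/\rho),\qquad \Phi(s)=\tfrac K2s^2\;\text{ for }s\ge2\rho . \]
Let $\phi$ be a cutoff function supported in $B_R$ and equal to $1$ on $B_{R/2}$. Form $\Sigma_\delta$ from $\Sigma_*$ by replacing the part over $B_R$ with the graph of
\[ \tilde u=u_*+\phi\,(u_\delta-u_*)+\Phi(|x|). \]

For $|x|\ge2\rho$ and $\delta$ close to $\delta_0$, the function $\tilde u$ is uniformly convex. For $|x|\le2\rho$, set $\mu=K\beta(|x|/\rho)$. Then
\[ D^2\tilde u\ge D^2u_\delta+\mu I,\qquad |D\tilde u-Du_\delta|\le2\rho\mu . \]
If $\rho$ is small, \eqref{pert} shows that $\tilde u$ is admissible there with $\sigma_k\ge1$. On $B_\rho$ the function $\tilde u$ differs from $u_\delta$ by a constant, so $\sigma_k=1$.

For small $\rho$ and $\delta$ close to $\delta_0$, the hypersurface $\Sigma_\delta$ is $C^1$ close to $\Sigma_*$. It is therefore uniformly star-shaped about a point inside $\Sigma_*$, which we now take as the origin of $\R^{n+1}$. Fix $\rho$ and let $\delta\downarrow\delta_0$. The $\Sigma_\delta$ converge in $C^1$, and smoothly away from the singular point, while their curvatures are unbounded. Near the singular point $\sigma_k(\kappa^\cW)\equiv1$. Hence $\sigma_k(\kappa^\cW)$, as a function of $X/|X|$, converges smoothly to a positive limit.
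\end{proof}

\end{document}
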